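\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage[textwidth=17.0cm,textheight=22cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
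\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Normality of smooth statistics across the edge]{Normality of smooth statistics across the edge for planar determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{asymptotic normality, determinantal point process, droplet, polyanalytic ensemble, Weyl-Heisenberg ensemble}
\subjclass[2020]{60F05, 60G55, 60B20, 47B35, 30G20}

\begin{abstract}
We study planar determinantal point processes whose points fill a droplet, and smooth linear statistics that cross its boundary. Here the variance stays bounded and the correlations along the boundary have long range. We prove a central limit theorem for general reproducing kernels in this regime, extending the bulk theorem of Haimi and Romero. It requires neither analyticity nor kernel asymptotics. We apply it to polyanalytic ensembles with general potentials and connected droplets, and answer a question of Haimi and Wennman. The boundary need not be smooth, and for pure Landau levels the variance formula known for the Gaussian potential turns out not to be universal. We also prove asymptotic normality for spectral subspaces of Toeplitz operators with non-analytic kernels, and compute the limiting variance for finite Weyl-Heisenberg ensembles.
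\end{abstract}

\maketitle

\section{Introduction}
\subsection{Determinantal point processes and droplets}
Let $P$ be a locally trace class orthogonal projection on $L^2(\CC,dA)$, where $dA$ is area measure. Its integral kernel $K$ is Hermitian and \emph{reproducing}, that is, $K(z,w)=\int K(z,u)K(u,w)\,dA(u)$. There is a unique point process whose correlation functions are the determinants $\det[K(z_j,z_k)]$ \cite{So00}. We call it the \emph{determinantal point process} (DPP) of $P$, or of the range of $P$. It describes free fermions occupying that range, and its number of points is the rank of $P$. In most models of large finite rank the points fill a compact set $S$, the \emph{droplet}, whose boundary is called the \emph{edge}.

Two families of examples will guide us. Given a potential $Q$, the \emph{polyanalytic ensemble} of order $q$ \cite{HH,Ha} is the DPP of
\begin{align}\label{eq_pol}
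\cP_{n,q}=\operatorname{span}\big\{\bar z^{r}z^{j}e^{-nQ(z)/2}:\ 0\le r<q,\ 0\le j<n\big\},
\end{align}
and the \emph{pure} polyanalytic ensemble is the DPP of $\cP_{n,q}\ominus\cP_{n,q-1}$. The case $q=1$ gives the eigenvalues of random normal matrices. For $Q(z)=|z|^2$, the two ensembles describe electrons in the first $q$ Landau levels and in the $q$-th level alone.

For the second family, fix a Schwartz function $g$ on $\RR$ of unit $L^2$ norm, called the \emph{window}, and let $\Pi_\rho$ be the projection with kernel $\rho K_g(\sqrt\rho z,\sqrt\rho w)$, where
\begin{align}\label{eq_wh}
K_g(x+iy,x'+iy')=\int_\RR \overline{g(t-x)}\,g(t-x')\,e^{2\pi i t(y'-y)}\,dt .
\end{align}
The \emph{finite Weyl-Heisenberg ensemble} of a compact set $S$ \cite{AGR} is the DPP of the span of the $\lceil\rho|S|\rceil$ leading eigenfunctions of the localization operator $\Pi_\rho 1_S\Pi_\rho$.

\subsection{Linear statistics with finite variance}
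Given projections $P_n$ with DPP's $\mathcal X_n$, and a real test function $f$, we write
\[
\Tr_n(f)=\sum_{z\in\mathcal X_n}f(z),\qquad \Fl_n(f)=\Tr_n(f)-\EE[\Tr_n(f)].
\]
Soshnikov's central limit theorem \cite{So02} requires the variance of $\Tr_n(f)$ to diverge. For planar models and smooth $f$ it typically remains bounded, and normality depends on cancellations.

These cancellations are well understood when the kernel decays away from the diagonal on a microscopic scale, as it does in the interior of a droplet. Analytic kernels were treated by Rider and Vir\'ag \cite{RV2}, by Ameur, Hedenmalm and Makarov \cite{AHM11}, and by Berman \cite{Be}. Haimi and Romero \cite{HR} then showed that decay and the reproducing property suffice.

\subsection{Asymptotic normality across the edge}
Along the edge there is no such decay. Points of $\partial S$ at macroscopic distance remain correlated, and they contribute a non-local term to the variance. This was discovered by Rider and Vir\'ag \cite{RV1} for the Ginibre ensemble, by exact computation. Their theorem was extended to random normal matrices in \cite{AHM15} by Ward identities, and to Coulomb gases in \cite{LS} by energy methods, in both cases for regular boundaries. Haimi and Wennman \cite{HW} treated \eqref{eq_pol} for $Q(z)=|z|^2$, using raising operators to reduce the problem to \cite{RV1}. More recently, Deleporte and Lambert \cite{DL} treated spectral subspaces of Toeplitz operators with smooth symbols on the Fock space, through a semiclassical description of the eigenfunctions.

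Each of these proofs depends on the Coulomb structure or on the Ginibre kernel. Haimi and Wennman ask what happens for \eqref{eq_pol} with a general potential, and explain why neither their method nor that of \cite{AHM15} appears to apply. Haimi and Romero propose extending their abstract theorem to droplets and to test functions that meet the edge.

The first goal of this article is to provide that extension. The mechanism is simple. The second derivative of $\log\EE[e^{t\Tr(f)}]$ is the variance of $\Tr(f)$ for the tilted space $e^{tf/2}\ran P$. Suppose that $f=\re h$ and that multiplication by $h$ preserves $\ran P$. Then the tilted space equals $e^{-it\im h/2}\ran P$, and a unimodular factor does not change the process. So the variance is independent of $t$, and $\Tr(f)$ is normal. We show that this argument survives when the invariance is only asymptotic in operator norm, and when $f$ is only a uniform limit of such real parts, although the variance is continuous for neither kind of approximation.

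The second goal is to apply this to the two families above. Because the hypotheses are so soft, we can verify them, and compute the limiting variances, with no asymptotic formula for the correlation kernel.

Several ingredients have a history. Tilting is used to prove central limit theorems in \cite{Jo,Be}. Splitting a symbol into analytic and anti-analytic parts underlies operator proofs of the strong Szeg\H{o} theorem, such as \cite{BH}. Our limit operators play the role of the right limits of Breuer and Duits \cite{BD}. The identity by which we match bulk and edge terms is in the spirit of the Helton-Howe trace formula \cite{HeHo}.

\section{Results}\label{sec_res}
Let $P_n$ be locally trace class orthogonal projections on $L^2(\CC,dA)$, with kernels $K_n$. The \emph{asymptotic multipliers}
\[
\cA=\big\{h\in L^\infty(\CC):\ \|(1-P_n)\,h\,P_n\|\to0\big\},
\]
defined with the operator norm, form a closed unital subalgebra of $L^\infty(\CC)$. A sequence of operators $X_n$, bounded in Hilbert-Schmidt norm, is called \emph{tight} if its singular values satisfy
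\[
\lim_{r\to\infty}\limsup_{n\to\infty}\sum_{j>r}s_j(X_n)^2=0 .
\]
Equivalently, it can be approximated in Hilbert-Schmidt norm by sequences of bounded rank. We consider the following conditions on a real function $f$.
\begin{itemize}
\item (\emph{Finite variance})
\begin{equation}\tag{A1}\label{A1}
\sup\nolimits_n \var[\Tr_n(f)]<\infty.
\end{equation}
\item (\emph{Tightness of long range correlations})
\begin{equation}\tag{A2}\label{A2}
\text{The operators with kernels }(f(z)-f(w))^2K_n(z,w)\text{ form a tight sequence.}
\end{equation}
\item (\emph{Approximation})
\begin{equation}\tag{A3}\label{A3}
\inf\nolimits_{h\in\cA}\|f-\re h\|_\infty=0 .
\end{equation}
\end{itemize}
Our general result reads as follows.

\begin{theorem}\label{th_main}
Let $f$ be real, bounded and compactly supported, and assume \eqref{A1}, \eqref{A2} and \eqref{A3}. Then
\begin{align}\label{eq_clt}
\log\EE\big[e^{t\Fl_n(f)}\big]-\tfrac{t^2}{2}\var[\Tr_n(f)]\longrightarrow0,\qquad t\in\RR .
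\end{align}
In particular, if $\var[\Tr_n(f)]\to\sigma^2$, then $\Fl_n(f)\to\mathcal N(0,\sigma^2)$ in distribution. Conversely, \eqref{A1} and \eqref{eq_clt} imply \eqref{A2}.
\end{theorem}

Under the envelope conditions of \cite{HR}, Schur's test shows that a smooth $f$ itself belongs to $\cA$, and the kernels in \eqref{A2} tend to zero in $L^2$. The finite variance case of \cite{HR} is thus the case without an edge. Condition \eqref{A3} cannot be omitted, since a constant sequence of rank one projections satisfies the other two.

We turn to \eqref{eq_pol}. Let $U\subset\CC$ be bounded, open and connected, and set $S=\overline U$. Let $Q:\CC\to(-\infty,\infty]$ be lower semicontinuous, with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. We say that $Q$ is \emph{admissible} for $U$ if:
\begin{itemize}
\item (\emph{Bulk}) $Q$ is $C^2$ on $U$, and $\Delta Q>0$ there.
\item (\emph{Droplet}) There is a continuous subharmonic function $\check Q$ on $\CC$, harmonic off $S$, with $\check Q(z)=\log|z|^2+O(1)$ at infinity, such that $Q=\check Q$ on $S$ and $Q>\check Q$ off $S$.
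\end{itemize}
The second condition is the usual requirement that $S$ be both the support of the equilibrium measure and the coincidence set of the obstacle problem. Every $U$ has admissible potentials: take $\check Q(z)=|U|^{-1}\int_U\log|z-w|^2dA(w)$ and $Q=\check Q+\dist(\cdot,S)^2$. A wall, $Q=\infty$ off $S$, is also allowed.

We say that $U$ has \emph{Jordan boundary} if its complement in the Riemann sphere $\hC$ is a union of disjoint closed Jordan domains $\overline{\Omega}_0,\dots,\overline\Omega_J$, with $\infty\in\Omega_0$. No smoothness is assumed. We then let $\gamma_j:\overline\DD\to\overline\Omega_j$ be Riemann maps, with $\gamma_0(0)=\infty$, and let $f^S$ be the harmonic extension of $f|_{\partial S}$ to $\hC\setminus S$. Set
\[
\mathcal B(f)=\frac1{4\pi}\int_S|\nabla f|^2\,dA,\qquad \mathcal E(f)=\frac1{4\pi}\int_{\CC\setminus S}|\nabla f^S|^2\,dA .
\]
Following \cite{CPF}, we call $\Omega_j$ a \emph{Nevanlinna domain} if $\overline{\gamma_j}$ agrees almost everywhere on the unit circle with a quotient of two functions in $H^\infty(\DD)$. This property is exceptional. By the boundary uniqueness theorem and reflection, it fails for polygons, and for a real-analytic boundary it holds only if $\gamma_j$ is rational.

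\begin{theorem}\label{th_pol}
Let $Q$ be admissible for $U$, let $q\ge1$, and let $f\in C^1_c(\CC)$ be real.
\begin{itemize}
\item[(i)] The polyanalytic ensembles $\cP_{n,q}$ satisfy \eqref{A1} and \eqref{eq_clt}.
\item[(ii)] If $U$ has Jordan boundary, then $\Fl_n(f)\to\mathcal N\big(0,\,q\,\mathcal B(f)+q\,\mathcal E(f)\big)$.
\item[(iii)] If, in addition, $q\ge2$ and no $\Omega_j$ is a Nevanlinna domain, then the pure ensembles $\cP_{n,q}\ominus\cP_{n,q-1}$ satisfy $\Fl_n(f)\to\mathcal N\big(0,\,(2q-1)\mathcal B(f)+(2q-1)\mathcal E(f)\big)$.
\end{itemize}
In {\rm (ii)} and {\rm (iii)}, the variances and Laplace transforms converge as well.
\end{theorem}

For $q=1$ and regular boundaries, (ii) is the centered form of the theorems in \cite{AHM15,LS}. For $Q(z)=|z|^2$ it is proved in \cite{HW}. Part (iii), in contrast, differs from the Gaussian case, where the limiting variance is $(2q-1)\mathcal B(f)+\mathcal E(f)$ \cite{HW}. That formula is therefore not universal: it depends on the exterior of a disk being a Nevanlinna domain.

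Next we cut droplets out of general kernels. Let $\Pi_\rho$, $\rho\ge1$, be orthogonal projections on $L^2(\CC,dA)$, with Toeplitz operators $T_a=\Pi_\rho a\Pi_\rho$. Write $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$, and assume:
\begin{itemize}
\item (\emph{Envelope})
\begin{align}\label{eq_env}
|\Pi_\rho(z,w)|\le C\rho\,(1+\sqrt\rho\,|z-w|)^{-4}.
\end{align}
\item (\emph{Correspondence principle}) For some continuous $\theta:\CC\to\RR\setminus\{0\}$,
\begin{align}\label{eq_cp}
\lim_{\rho\to\infty}\big\|\rho\,[T_a,T_b]-iT_{\theta\{a,b\}}\big\|=0,\qquad a,b\in C^\infty_c(\CC).
\end{align}
\end{itemize}
We shall see that the Weyl-Heisenberg kernels \eqref{eq_wh} have these properties. Let $m$ be a real, bounded, compactly supported function, called the \emph{mask}. By \emph{ensembles confined by $m$ at level $\lambda>0$} we mean the DPP's of any projections $P_n$ such that
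\begin{align}\label{eq_conf}
1_{(\lambda_n,\infty)}(T_m)\le P_n\le 1_{[\lambda_n,\infty)}(T_m),\qquad\text{where }\rho=\rho_n\to\infty\text{ and }\lambda_n\to\lambda .
\end{align}
The droplet is $S=\{m\ge\lambda\}$, and we write $\Gamma=\partial S$.

\begin{theorem}\label{th_conf}
Assume \eqref{eq_env} and \eqref{eq_cp}. Let $m\in C^1_c(\CC)$, and suppose that $\{m=\lambda\}$ is a Jordan curve on which $\nabla m\neq0$. Then the ensembles \eqref{eq_conf} satisfy \eqref{A1} and \eqref{eq_clt} for every real $f\in C^1_c(\CC)$.
\end{theorem}

This is a counterpart of the theorem of \cite{DL} for kernels without analyticity or symmetry. Finite Weyl-Heisenberg ensembles require more, because their mask $1_S$ jumps exactly at the edge. Let $\mathcal F_\alpha=\exp\big(-i\alpha(\pi t^2-\frac1{4\pi}\partial_t^2)\big)$ be the fractional Fourier transform. For $\nu=(\cos\alpha,\sin\alpha)$ set
\[
p_\nu=|\mathcal F_\alpha g|^2,\qquad G_\nu(s)=\int_s^\infty p_\nu(t)\,dt .
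\]
We call $\lambda\in(0,1)$ a \emph{regular level} for $g$ if $p_\nu(s)>0$ whenever $G_\nu(s)=\lambda$. The solution $s=s_\nu(\lambda)$ is then unique and continuous in $\nu$.

\begin{rem}\label{rem_sard}
For every window, the regular levels form an open set of full measure in $(0,1)$. Openness follows by compactness, since $G_\nu$ tends to $1$ and $0$ at $\mp\infty$ uniformly in $\nu$. Moreover, with $u=\mathcal F_\alpha g$, we have $\partial_sG=-|u|^2$ and $\partial_\alpha G=\frac1{2\pi}\im(\bar uu')$. Hence every irregular level is a critical value of the smooth function $G$, and Sard's theorem applies. For a Gaussian window all levels are regular.
\end{rem}

\begin{theorem}\label{th_wh}
Let $\Pi_\rho$ be given by \eqref{eq_wh}. Consider the ensembles \eqref{eq_conf} in either of the following cases, and define $v:\Gamma\to(0,\infty)$ as indicated.
\begin{itemize}
\item[(a)] (Smooth mask) $m$ and $\lambda$ are as in Theorem \ref{th_conf}, and $v=|\nabla m|$.
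\item[(b)] (Sharp mask) $m=1_S$, where $\Gamma$ is a $C^1$ Jordan curve with outer normal $\nu$, the level $\lambda$ is regular, and $v=p_\nu(s_\nu(\lambda))$.
\end{itemize}
Let $\gamma:\TT\to\Gamma$ be a parametrization with speed proportional to $v$. Then, for real $f\in C^1_c(\CC)$, \eqref{eq_clt} holds and $\var[\Tr_n(f)]$ converges to
\begin{align}\label{eq_sigma}
\sigma_f^2=\frac12\int_S\int_\CC(\nabla f(z)\cdot w)^2|K_g(w,0)|^2\,dA(w)\,dA(z)+\sum_{k\ge1}k\,\big|\widehat{f\circ\gamma}(k)\big|^2 .
\end{align}
\end{theorem}

\begin{cor}\label{cor_wh}
Let $S$ be bounded by a $C^2$ Jordan curve $\Gamma$, and suppose that $\int_\Gamma s_{\nu(z)}(\lambda)\,|dz|=0$ for some regular level $\lambda$. Then, for real $f\in C^1_c(\CC)$, the centered linear statistics of the finite Weyl-Heisenberg ensembles of $S$ converge to $\mathcal N(0,\sigma_f^2)$ as $\rho\to\infty$, with $\sigma_f^2$ as in Theorem \ref{th_wh}(b).
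\end{cor}

If $g$ is even or $S$ is centrally symmetric, the hypothesis holds as soon as $1/2$ is regular. For the standard Gaussian, or any even Hermite function, the corollary thus applies to every such $S$, and $\gamma$ has constant speed. In Theorem \ref{th_pol}, by comparison, the edge is parametrized by harmonic measure.

We close with some comments on scope. All statistics are centered at their exact mean, which we do not expand. Some connectedness is needed, since disconnected droplets have non-normal fluctuations already for $q=1$ \cite{AC}. We do not treat pure ensembles when some $\Omega_j$ is a Nevanlinna domain, nor irregular levels, such as $1/2$ for an odd window.

Section \ref{sec_not} fixes the notation and Section \ref{sec_an} proves Theorem \ref{th_main}. Theorem \ref{th_pol} is proved in Section \ref{sec_pol}, and the remaining results in Section \ref{sec_conf}.

\section{Notation}\label{sec_not}
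We identify $\CC$ with $\RR^2$, with coordinates $z_1,z_2$ and partial derivatives $\partial_1,\partial_2$, and set $\xi^\perp=(-\xi_2,\xi_1)$. The Wirtinger derivatives are $\partial$ and $\db$. The unit disk and circle are $\DD$ and $\TT$, and $D(a,r)$ is the disk with center $a$ and radius $r$. Fourier coefficients on $\TT$ refer to normalized arc length. The disk algebra is the closure in $C(\TT)$ of the analytic polynomials. Constants implied by $\lesssim$ do not depend on $n$.

Bounded functions are identified with multiplication operators. For operators, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and $\ad_fX=[f,X]=fX-Xf$. We write $P^\perp=1-P$, and often drop the index $n$. The \emph{Hankel operator} of $f$ is $H_n(f)=P_n^\perp fP_n$. If $f$ is real, then $[f,P_n]=H_n(f)-H_n(f)^*$, and so
\begin{align}\label{eq_var}
\|H_n(f)\|_2^2=\frac12\iint|f(z)-f(w)|^2|K_n(z,w)|^2\,dA(z)\,dA(w),
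\end{align}
which is $\var[\Tr_n(f)]$. If $P_n$ has finite rank, then \eqref{eq_var} also holds for complex $f$, since both sides equal $\|fP_n\|_2^2-\|P_nfP_n\|_2^2$. In that case
\begin{align}\label{eq_sym}
\|H_n(f)\|_2=\|H_n(\bar f)\|_2 .
\end{align}

\section{Asymptotic normality}\label{sec_an}
The variance is the sum of the squared singular values of $H_n(f)$. In our examples, singular values of order one come from the edge, while the bulk contributes a large number of small ones. We separate the two contributions and show that neither is affected by tilting: the first by \eqref{A3}, the second by \eqref{A2}.

\subsection{Limit operators}
Fix a free ultrafilter on $\mathbb N$ and let $\Lim$ denote the limit along it. A bounded numerical sequence converges to $c$ if and only if its $\Lim$ equals $c$ for every free ultrafilter.

The bounded sequences in $L^2(\CC)$, with the form $\Lim\langle F_n,F'_n\rangle$ and modulo null vectors, make up a Hilbert space, the ultrapower of $L^2(\CC)$. A bounded sequence of operators $X=(X_n)$ acts on it, and we denote the resulting operator by the boldface letter $\mathbf X$. This operation respects sums, products and adjoints, and $\|\mathbf X\|=\Lim\|X_n\|$. A fixed bounded function $h$ gives a normal operator $\mathbf h$, and
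\begin{align}\label{eq_inv}
h\in\cA\quad\Longrightarrow\quad\mathbf h\ran\bP\subset\ran\bP .
\end{align}
We call $X$ an \emph{HS sequence} if $\sup_n\|X_n\|_2<\infty$.

\begin{lemma}\label{lem_star}
If $X$ is an HS sequence, then $\mathbf X$ is Hilbert-Schmidt and $s_j(\mathbf X)=\Lim s_j(X_n)$. The form
\[
\langle X,Y\rangle_*=\Lim\tr(Y_n^*X_n)-\tr(\mathbf Y^*\mathbf X)
\]
on HS sequences is positive semidefinite. Denote its seminorm by $\|\cdot\|_*$, and write $X\equiv Y$ if $\|X-Y\|_*=0$. Then:
\begin{itemize}
\item[(i)] $X$ is tight if and only if $X\equiv0$ for every free ultrafilter.
\item[(ii)] $\|X^*\|_*=\|X\|_*$. If $B,C$ are bounded sequences, then $\|BXC\|_*\le\|\mathbf B\|\|X\|_*\|\mathbf C\|$ and $\langle BXC,Y\rangle_*=\langle X,B^*YC^*\rangle_*$.
\item[(iii)] $XY\equiv0$ for all HS sequences $X,Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Take singular value decompositions $X_n=\sum_js_j(X_n)\langle\cdot,e_{j,n}\rangle e'_{j,n}$. The tails $\sum_{j>r}$ have operator norm $\lesssim r^{-1/2}$. Hence $\mathbf X=\sum_j\Lim s_j(X_n)\langle\cdot,\mathbf e_j\rangle\mathbf e'_j$, where the classes $\mathbf e_j$, $\mathbf e_j'$ of the singular vectors are orthonormal. It follows that
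\[
\langle X,X\rangle_*=\lim_{r\to\infty}\Lim\sum_{j>r}s_j(X_n)^2\ge0,
\]
and that tight sequences are $\equiv0$. If $X$ is not tight, there are $\delta>0$ and $n_1<n_2<\cdots$ with $\sum_{j>r}s_j(X_{n_r})^2\ge\delta$. An ultrafilter containing $\{n_r:r\geq 1\}$ then gives $\|X\|_*^2\ge\delta$. Part (ii) follows from $s_j(X^*)=s_j(X)$, from $s_j(BXC)\le\|B\|s_j(X)\|C\|$, and from cyclicity of the trace. In (iii), $X_nY_n$ is bounded in trace norm, so $s_j(X_nY_n)\lesssim1/j$.
\end{proof}

In particular, the limiting variance splits as
\begin{align}\label{eq_split}
\Lim\|H_n(f)\|_2^2=\|\bH(f)\|_2^2+\|H(f)\|_*^2 .
\end{align}
Suppose that $f$ is real and satisfies \eqref{A1}, and let $H=H(f)$. The operator in \eqref{A2} is $X=[f,[f,P]]$. Direct computation gives $X=[f,H]+[f,H]^*$ and $[f,H]=P^\perp XP+H^*H-HH^*$. By Lemma \ref{lem_star},
\begin{align}\label{eq_A2}
\text{\eqref{A2} holds}\quad\Longleftrightarrow\quad[f,H(f)]\equiv0\text{ for every free ultrafilter}.
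\end{align}

\subsection{Tilting}
Let $P$ be an orthogonal projection and $f$ a bounded self-adjoint operator on any Hilbert space, and let $H=P^\perp fP$. For real $t$, let $P^t$ be the orthogonal projection onto $e^{tf/2}\ran P$, and set $H^t=(1-P^t)fP^t$. We regard $M_t=Pe^{tf}P$ and $N_t=P^\perp e^{-tf}P^\perp$ as positive operators on $\ran P$ and $\ran P^\perp$. Their inverses have norm at most $e^{|t|\|f\|}$.

\begin{lemma}\label{lem_tilt}
If $H$ is Hilbert-Schmidt, then $\|H^t\|_2^2=\tr(H^*N_t^{-1}HM_t^{-1})$. If $P$ defines a DPP and $f$ is a real, bounded, compactly supported function, then this number equals $\frac{d^2}{dt^2}\log\EE[e^{t\Tr(f)}]$.
\end{lemma}
\begin{proof}
The orthogonal complement of $e^{tf/2}\ran P$ is $e^{-tf/2}\ran P^\perp$. The maps $W=e^{tf/2}M_t^{-1/2}$ and $W'=e^{-tf/2}N_t^{-1/2}$ are isometries from $\ran P$ and $\ran P^\perp$ onto these two spaces. Since $W'^*fW=N_t^{-1/2}HM_t^{-1/2}$, the first claim follows.

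For a DPP, $\EE[e^{t\Tr(f)}]$ is the Fredholm determinant $\det(1+P(e^{tf}-1)P)=\det M_t$ \cite{So00}. The second derivative of its logarithm is
\[
\tr\big(M_t^{-1}\ddot M_t-(M_t^{-1}\dot M_t)^2\big)=\tr\big(W^*f(1-WW^*)fW\big)=\|H^t\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th_main}}
We only use the following consequence of \eqref{A3} and \eqref{eq_inv}.
\begin{itemize}
\item[(A3$'$)] For every free ultrafilter, $\mathbf f$ is a norm limit of real parts of normal operators that commute with $\mathbf f$ and leave $\ran\bP$ invariant.
\end{itemize}

\noindent{\bf Step 1}. Let $\Psi_n(t)=\log\EE[e^{t\Fl_n(f)}]$ and $H=H(f)$. By Lemma \ref{lem_tilt} and \eqref{A1}, the functions $\Psi_n''$ are uniformly bounded and equicontinuous on compact sets.

The kernel of $[e^{tf},P]$ is dominated by a multiple of that of $[f,P]$. Therefore
\[
Pe^{-tf}-M_t^{-1}P=M_t^{-1}P\,[e^{tf},P]\,e^{-tf}
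\]
is an HS sequence, and similarly so is $e^{tf}P^\perp-N_t^{-1}P^\perp$. Lemma \ref{lem_star}(iii) gives $N_t^{-1}HM_t^{-1}\equiv e^{tf}He^{-tf}$. Applying Lemma \ref{lem_tilt} both to $(P_n,f)$ and to $(\bP,\mathbf f)$, we obtain
\begin{align}\label{eq_second}
\Lim\Psi_n''(t)=\|\bH^t\|_2^2+\big\langle e^{t\ad_f}H,H\big\rangle_* .
\end{align}

\noindent{\bf Step 2}. We show that $\|\bH^t\|_2=\|\bH\|_2$. For self-adjoint $B$, the orthogonal projection onto $e^{tB/2}\ran\bP$ is
\[
\bP_B=e^{tB/2}\bP\,(\bP e^{tB}\bP)^{-1}\bP\, e^{tB/2},
\]
with the inverse taken on $\ran\bP$. It depends continuously on $B$ in operator norm.

Let $Z$ be a normal operator as in (A3$'$). Then $e^{tZ/2}$ maps $\ran\bP$ onto itself. The operator $V=e^{-it\im Z/2}$ is unitary and commutes with $\mathbf f$, and $e^{t\re Z/2}=Ve^{tZ/2}$. Hence $\bP_{\re Z}=V\bP V^*$, and
\[
(1-\bP_{\re Z})\,\mathbf f\,\bP_{\re Z}=V\bH V^* .
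\]
Letting $\re Z\to\mathbf f$, we see that $\bH^t$ is a norm limit of unitary conjugates of $\bH$. Each singular value is continuous in operator norm, so $\bH^t$ and $\bH$ have the same singular values.

\medskip\noindent{\bf Step 3}. By \eqref{eq_A2}, $\ad_fH\equiv0$, and so $e^{t\ad_f}H\equiv H$. Thus the right side of \eqref{eq_second} does not depend on $t$. Since the ultrafilter is arbitrary, $\Psi_n''(t)-\Psi_n''(0)\to0$. Integrating twice gives \eqref{eq_clt}.

\medskip\noindent{\bf Step 4}. Conversely, assume \eqref{A1} and \eqref{eq_clt}. By equicontinuity, $\Lim\Psi_n''$ is then a constant $\sigma^2$. The operator $\ad_f$ is symmetric for $\langle\cdot,\cdot\rangle_*$. Averaging \eqref{eq_second} over $\pm t$ therefore gives
\[
\sigma^2\ge\sum_{k\ge0}\frac{t^{2k}}{(2k)!}\|\ad_f^kH\|_*^2\qquad\text{for all }t\in\RR.
\]
Hence $\ad_fH\equiv0$, which is \eqref{A2}. \qed

\subsection{The edge term}
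Let $\gamma_j:\TT\to\Gamma_j$ be homeomorphisms onto finitely many disjoint Jordan curves, and define
\[
\cA_\gamma=\{h\in C(\hC):\ h\circ\gamma_j\text{ belongs to the disk algebra for every }j\}.
\]
By density of the trigonometric polynomials and Tietze's theorem, $\re\cA_\gamma$ is dense in the real continuous functions on $\hC$. The representation $h\mapsto\mathbf h$ of $C(\hC)$ extends to bounded Borel functions by the spectral theorem. Let $\mathsf E_j$ be the spectral projection of $\Gamma_j$, and let $\mathbf u_j$ be the unitary operator on $\ran\mathsf E_j$ that corresponds to $\gamma_j^{-1}$.

\begin{prop}\label{prop_edge}
Suppose that $\cA_\gamma\subset\cA$ and that $H(f)$ is an HS sequence for all $f\in C_c^1(\CC)$. Then $\cM_j=\ran\mathsf E_j\cap\ran\bP$ is invariant under $\mathbf u_j$, and $q_j=\dim(\cM_j\ominus\mathbf u_j\cM_j)$ is finite. For complex $f\in C^1_c(\CC)$, the operator $\bH(f)$ is unitarily equivalent to the direct sum of a zero operator and, for each $j$, of $q_j$ copies of the classical Hankel operator with symbol $f\circ\gamma_j$. In particular,
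\begin{align}\label{eq_edge}
\|\bH(f)\|_2^2=\sum_jq_j\sum_{k\ge1}k\,\big|\widehat{f\circ\gamma_j}(-k)\big|^2 .
\end{align}
\end{prop}
\begin{proof}
If $h\in C(\hC)$ is constant on each $\Gamma_j$, then $h,\bar h\in\cA$, so $\mathbf h$ commutes with $\bP$. By bounded pointwise limits, $\bP$ commutes with each $\mathsf E_j$ and with $\mathbf f\,(1-\sum_j\mathsf E_j)$. It therefore suffices to work in one space $\ran\mathsf E_j$, where $\mathbf f=(f\circ\gamma_j)(\mathbf u_j)$. We drop the index $j$.

The space $\cM$ is invariant under $\mathbf u$ by \eqref{eq_inv}, and we use its Wold decomposition. Let $\mathcal W=\cM\ominus\mathbf u\cM$. The spaces $\mathbf u^k\mathcal W$, $k\in\mathbb Z$, are mutually orthogonal. They lie in $\cM$ for $k\ge0$ and are orthogonal to $\cM$ for $k<0$. Their sum is thus a copy of $L^2(\TT;\mathcal W)$, on which $\mathbf u$ is the coordinate function and $\bP$ is the projection onto the Hardy space. On the orthogonal complement of this sum, the range of $\bP$ is $\bigcap_{k\ge0}\mathbf u^k\cM$. This space reduces $\mathbf u$, so $\bH(f)$ vanishes there. This proves the decomposition and \eqref{eq_edge}. Finally, $q_j<\infty$ because \eqref{eq_edge} is finite for a real $f$ that is not constant on $\Gamma_j$.
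\end{proof}

\section{Polyanalytic ensembles}\label{sec_pol}
Let $Q$ be admissible for $U$ and let $n$ be large. Denote by $P_n$ the projection onto $\cP_{n,q}$. Let $P_n^-$ be the projection onto the subspace of codimension $q$ obtained by requiring $j<n-1$ in \eqref{eq_pol}. We write $\|F\|_Q^2=\int|F|^2e^{-nQ}dA$.

A distribution with $\db^qF=0$ is called \emph{$q$-analytic}. It can be written uniquely as $\sum_{r<q}\bar z^rF_r$ with holomorphic components $F_r$, and these are linear combinations of the functions $\bar z^{i}\db^{j}F$. Since $\db^q$ is elliptic, interior estimates and scaling give
\begin{align}\label{eq_ell}
|\db^jF(a)|^2\lesssim\delta^{-2j-2}\int_{D(a,\delta)}|F|^2\,dA,\qquad 0\le j<q .
\end{align}

\subsection{Two estimates}
\begin{lemma}\label{lem_out}
If $E\subset\CC$ is closed and disjoint from $S$, then $\|(1+|z|)1_EP_n\|_2\to0$.
\end{lemma}
\begin{proof}
Take any unit vectors $F_ne^{-nQ/2}\in\cP_{n,q}$, and let $v_n=\frac1n\log\max_r|F_{n,r}|^2$, where $F_{n,r}$ are the components of $F_n$. If $\overline{D(a,2\delta)}\subset U$, then \eqref{eq_ell} gives $v_n\le\sup_{D(a,2\delta)}Q+O(1/n)$ on $D(a,\delta)$. The components have degree less than $n$, so the maximum principle yields $v_n\le\log^+|z|^2+O(1)$ uniformly.

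The upper regularization $v$ of $\limsup v_n$ is therefore subharmonic or identically $-\infty$, and $v\le\check Q$ on $U$. A connected set with more than one point is non-thin at each point of its closure \cite[Section 3.8]{Ra}, so $v\le\check Q$ on $S$. Off $S$, the function $v-\check Q$ is subharmonic and bounded above, and hence $v\le\check Q$ everywhere. Hartogs' lemma on a large disk, and the maximum principle outside it, now give $\limsup_n\sup_\CC(v_n-\check Q)\le0$.

As the sequence $F_n$ was arbitrary, there are $\varepsilon_n\to0$ such that every unit vector of $\cP_{n,q}$ satisfies
\[
|F|^2e^{-nQ}\lesssim(1+|z|)^{2q}e^{-n(Q-\check Q-\varepsilon_n)} .
\]
On $E$ we have $Q-\check Q\ge c\log(2+|z|)$ for some $c>0$, by lower semicontinuity and the growth of $Q$. It remains to integrate and to sum over the $nq$ elements of an orthonormal basis.
\end{proof}

Let $\cA_0$ be the algebra of smooth functions $h$ on $\hC$ such that $\db h$ has compact support in $U$. The next proof uses H\"ormander's estimate with the weight $\check Q$, as is customary for $q=1$ \cite{AHM10,Be}.

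\begin{lemma}\label{lem_dbar}
If $h\in\cA_0$ and $h(\infty)=0$, then $\|(1-P_n^-)hP_n\|\lesssim n^{-1/2}$. In particular, $\cA_0\subset\cA$.
\end{lemma}
\begin{proof}
Say that a function has \emph{low degree} if near infinity it equals $\sum_{r<q}\bar z^rF_r$, with $F_r$ holomorphic and $O(|z|^{n-2})$. Let $b\in L^2$ be supported in a compact set $E\subset U$. Constants may depend on $E$.

\medskip\noindent{\bf Step 1}. For smooth, strictly subharmonic $\phi$, H\"ormander's theorem \cite[Section 4.4]{Ho} gives a solution of $\db w=b$ with
\[
\int|w|^2e^{-\phi}\,dA\le2\int\frac{|b|^2}{\partial\db\phi}\,e^{-\phi}\,dA .
\]
Let $\phi=(n-1)\tilde Q+\log(1+|z|^2)$, where $\tilde Q$ is a mollification of the uniformly continuous function $\check Q$, of radius at most $1/n$, with $|\tilde Q-\check Q|\le1/n$. Then $\phi=n\check Q+O(1)$, and $\partial\db\phi\gtrsim n$ on $E$. Also $(1+|z|)^{2q}e^{-nQ}\lesssim e^{-n\check Q}$. We obtain a solution $w=\mathcal Sb$ with
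\[
\|(1+|z|)^q\,\mathcal Sb\|_Q\lesssim n^{-1/2}\|b\|_Q .
\]
Near infinity $w$ is holomorphic and $|w|^2|z|^{-2n}$ is integrable, so $w=O(|z|^{n-2})$. For $1\le j\le q$, set
\[
\mathcal S_jb=\sum_{r=0}^{j-1}\frac{\bar z^r}{r!}\,\mathcal S\Big(\frac{(-\bar z)^{j-1-r}}{(j-1-r)!}\,b\Big).
\]
The binomial theorem gives $\db\mathcal S_jb=\mathcal S_{j-1}b$ for $j\ge2$. Thus $\db^j\mathcal S_jb=b$. Moreover, $\mathcal S_jb$ has low degree and $\|\mathcal S_jb\|_Q\lesssim\|b\|_Q$.

\medskip\noindent{\bf Step 2}. We now find a solution of low degree with the better bound
\begin{align}\label{eq_dbarq}
\db^qw=b,\qquad\|w\|_Q\lesssim n^{-q/2}\|b\|_Q .
\end{align}
Let $\chi\in C_c^\infty(U)$ equal $1$ on $E$. Then $b=\db(\chi\mathcal Sb)-(\db\chi)\mathcal Sb$, and both $\chi\mathcal Sb$ and $(\db\chi)\mathcal Sb$ have norm $\lesssim n^{-1/2}\|b\|_Q$. We decompose the last term in the same way, with a larger cutoff, and continue. After $q$ rounds we have
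\[
b=\db b_1+e_0,\qquad\|b_1\|_Q\lesssim n^{-1/2}\|b\|_Q,\qquad\|e_0\|_Q\lesssim n^{-q/2}\|b\|_Q,
\]
with supports in a fixed compact subset of $U$. Applying this to $b_1$, and so on, gives $b=\db^qb_q+\sum_{j<q}\db^je_j$, where $b_q$ and all $e_j$ have norm $\lesssim n^{-q/2}\|b\|_Q$. The function $w=b_q+\sum_{j<q}\mathcal S_{q-j}e_j$ satisfies \eqref{eq_dbarq}.

\medskip\noindent{\bf Step 3}. Let $Fe^{-nQ/2}\in\cP_{n,q}$, and let $E$ be the support of $\db h$. For $a\in E$, Taylor's formula gives a complex affine function $\ell$ with $nQ=2\re\ell+O(1)$ on $D(a,n^{-1/2})$. Apply \eqref{eq_ell} to the $q$-analytic function $Fe^{-\ell}$ on that disk, and integrate over $a$. This gives $\|1_E\db^jF\|_Q\lesssim n^{j/2}\|F\|_Q$. Hence
\[
b:=\db^q(hF)=\sum_{j<q}\binom qj\,\db^{q-j}h\;\db^jF
\]
is supported in $E$ and has norm $\lesssim n^{(q-1)/2}\|F\|_Q$. With $w$ from \eqref{eq_dbarq}, the function $hF-w$ is $q$-analytic on $\CC$. It has low degree because $h(\infty)=0$. By Liouville's theorem $(hF-w)e^{-nQ/2}\in\ran P_n^-$, while $\|w\|_Q\lesssim n^{-1/2}\|F\|_Q$.
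\end{proof}

\subsection{Proof of Theorem \ref{th_pol}}
We use two classical theorems on a compact set $X\subset\CC$ with connected complement \cite[Chapter II]{Ga}. By Walsh's theorem, real parts of polynomials are dense in the real continuous functions on $\partial X$. By Mergelyan's theorem, polynomials are dense in the functions continuous on $X$ and holomorphic in its interior. For $a\in U$, both apply to $\hC\setminus U$ in the variable $1/(z-a)$. Polynomials in this variable become elements of $\cA_0$ after a cutoff near $a$.

\medskip\noindent{\bf Step 1} (\emph{Approximation}). By Lemmas \ref{lem_out} and \ref{lem_dbar}, $\cA$ contains the bounded functions that vanish near $S$, and it contains $C_c^\infty(U)$. Being closed, it contains all $h\in C(\hC)$ that vanish on $\partial U$. Together with Walsh's theorem and $\cA_0\subset\cA$, this proves \eqref{A3}.

\medskip\noindent{\bf Step 2} (\emph{Finite variance and tightness}). Let $D$ be a closed disk with $S$ in its interior, and let $\zeta\in C_c^\infty(\CC)$ equal $z$ on $D$. The operator $P_n^\perp zP_n$ vanishes on $\ran P_n^-$, so its rank is at most $q$. By Lemma \ref{lem_out}, it differs from $H_n(\zeta)$ by $o(1)$ in Hilbert-Schmidt norm. Therefore $H(\zeta)$ is an HS sequence, and
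\begin{align}\label{eq_rank}
H(\zeta)\equiv0,\qquad\rank\bH(\zeta)\le q .
\end{align}
For complex $f\in\CC+C^1_c(\CC)$, formula \eqref{eq_var} and Lemma \ref{lem_out} give
\begin{align}\label{eq_lip}
\|H_n(f)\|_2\le\Lip(f|_D)\,\|H_n(\zeta)\|_2+o(1).
\end{align}
This proves \eqref{A1}.

For two such functions we have $H(fh)=P^\perp fH(h)+H(f)hP$. The sequences $PfH(h)=H(\bar f)^*H(h)$ and $H(f)hP^\perp=H(f)H(\bar h)^*$ are $\equiv0$. Hence
\begin{align}\label{eq_leib}
H(fh)\equiv fH(h)+H(f)h .
\end{align}
Applying this to both sides of $\zeta f=f\zeta$, and using \eqref{eq_rank}, we find $[\zeta,H(f)]\equiv0$. The operators $\ad_\zeta$ and $\ad_{\bar\zeta}$ commute, and they are adjoint to each other for $\langle\cdot,\cdot\rangle_*$. So $\|[\bar\zeta,H(f)]\|_*=\|[\zeta,H(f)]\|_*=0$. If $a$ vanishes near $S$, then $aH(f)\equiv0\equiv H(f)a$ by Lemma \ref{lem_out}. The Stone-Weierstrass theorem now gives
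\begin{align}\label{eq_comm}
[a,H(f)]\equiv0\qquad\text{for all }a\in C(\hC).
\end{align}
By \eqref{eq_A2}, condition \eqref{A2} holds, and Theorem \ref{th_main} proves (i).

\medskip\noindent{\bf Step 3} (\emph{The form of the variance}). The positive functional $a\mapsto\langle aH(\bar\zeta),H(\bar\zeta)\rangle_*$ on $C(\hC)$ is given by a finite measure $\tau$ supported on $S$. By \eqref{eq_rank}, \eqref{eq_leib} and \eqref{eq_comm},
\begin{align}\label{eq_chain}
H(f)\equiv(\db f)\,H(\bar\zeta)
\end{align}
when $f$ is a polynomial in $\zeta$ and $\bar\zeta$. Approximation in $C^1(D)$ and \eqref{eq_lip} extend this to $f\in C_c^1(\CC)$. Thus $\|H(f)\|_*^2=\int|\db f|^2d\tau$.

From now on $U$ has Jordan boundary. By Mergelyan's theorem, and since $C_c^\infty(U)\subset\cA_0$, the uniform closure of $\cA_0$ consists of all $h\in C(\hC)$ that are holomorphic off $S$. Every element of $\cA_\gamma$ agrees with such a function on $S$, so $\cA_\gamma\subset\cA$. We combine \eqref{eq_split} and \eqref{eq_edge}, and use conformal invariance of the Dirichlet integral:
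\begin{align}\label{eq_form}
\Lim\|H_n(f)\|_2^2=\int|\db f|^2\,d\tau+\sum_j\frac{q_j}{\pi}\int_{\Omega_j}|\db f^S|^2\,dA .
\end{align}

\noindent{\bf Step 4} (\emph{The edge determines the bulk}). By \eqref{eq_sym}, the right side of \eqref{eq_form} is unchanged when $f$ is replaced by $\bar f$. In terms of the Jacobian $J_f=|\partial f|^2-|\db f|^2$, this says
\[
\int J_f\,d\tau+\sum_j\frac{q_j}\pi\int_{\Omega_j}J_{f^S}\,dA=0 .
\]
The function $f\circ\gamma_j$ is continuous on $\overline\DD$ and has finite Dirichlet integral. It differs from the harmonic extension of its boundary values by an element of $W^{1,2}_0(\DD)$, which does not affect the integral of the Jacobian. So we may replace $J_{f^S}$ by $J_f$.

Hence the measure $\tilde\tau=\tau+\sum_j\frac{q_j}\pi1_{\Omega_j}dA$ annihilates $J_f$ for all $f\in C_c^\infty(\CC)$. Take $f=a+ib$ with $a,b$ real, where $a$ equals $z_1$ or $z_2$ near the support of $b$. This shows that $\nabla\tilde\tau=0$, so $\tilde\tau$ is a multiple of $dA$. Consequently all the $q_j$ are equal, and $\tau=\frac{q_0}\pi1_S\,dA$.

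\medskip\noindent{\bf Step 5} (\emph{The multiplicity}). The map $\gamma_0$ has a pole at $0$, so the classical Hankel operator with symbol $\zeta\circ\gamma_0$ is not zero. Proposition \ref{prop_edge} and \eqref{eq_rank} give $q_0\le q$.

Conversely, let $\xi$ belong to the $q$-dimensional space $\ran(\bP-\bP^-)$. By Lemma \ref{lem_dbar}, $\xi$ is orthogonal to $\mathbf h\ran\bP$ whenever $h\in C(\hC)$ is holomorphic off $S$ and $h(\infty)=0$. First take $h\ge0$ with zero set $\overline\Omega_0$, constant on each $\Omega_j$. Then $\langle\mathbf h\xi,\xi\rangle=0$. The spectral measure of $\xi$ is carried by $S$, by Lemma \ref{lem_out}, so it is carried by $\partial\Omega_0$. That is, $\xi\in\cM_0$. Next take $h=\gamma_0^{-1}$ on $\overline\Omega_0$ and $h=0$ on the other $\Omega_j$. This gives $\xi\perp\mathbf u_0\cM_0$, and hence $q_0\ge q$.

For real $f$, the right side of \eqref{eq_form} is now $q\,\mathcal B(f)+q\,\mathcal E(f)$, for every ultrafilter. This proves (ii).

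\medskip\noindent{\bf Step 6} (\emph{Pure ensembles}). Let $P_n'$ be the projection onto $\cP_{n,q-1}$, to which the previous steps also apply. Since $\bar z\cP_{n,q-1}\subset\cP_{n,q}$, Lemma \ref{lem_out} gives
\begin{align}\label{eq_raise}
\|H_n(\bar\zeta)P_n'\|_2\to0 .
\end{align}
Therefore $\bP^\perp\mathbf a\,\bP'=0$ for all $a\in\cA_\gamma+\bar\zeta\cA_\gamma$.

This space is dense in $C(\hC)$, by an argument familiar from \cite{CPF}. An annihilating measure is carried by $\partial S$. By the F.\ and M.\ Riesz theorem, its pullback under $\gamma_j$ has a density $\varphi$ such that both $\varphi$ and $\overline{\gamma_j}\varphi$ lie in the Hardy space $H^1$. Functions in $H^1$ are quotients of bounded analytic functions, and $\Omega_j$ is not a Nevanlinna domain. So $\varphi=0$.

Thus $\bP^\perp\mathbf a\,\bP'=0$ for all $a\in C(\hC)$. Also $P^\perp fP'=H(f)P'\equiv0$, by \eqref{eq_chain} and \eqref{eq_raise}. Together these give $\|P_n^\perp fP_n'\|_2\to0$. The variance for the pure ensemble is
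\[
\|P^\perp f(P-P')\|_2^2+\|P'f(P-P')\|_2^2=\|P^\perp fP\|_2^2+\|P'^\perp fP'\|_2^2-2\|P^\perp fP'\|_2^2 ,
\]
which tends to $(2q-1)(\mathcal B(f)+\mathcal E(f))$ by (ii). Condition \eqref{A2} is inherited from $P$ and $P'$, since differences of tight sequences are tight.

It remains to check (A3$'$). Let $R$ be the projection onto the closed span of the spaces $\mathbf a\ran\bP'$, $a\in C(\hC)$. It commutes with every $\mathbf a$, and we have shown that $\bP'\le R\le\bP$. For $h\in\cA_\gamma$, the operator
\[
Z=\mathbf h(1-R)+\mathbf h^*R
\]
is normal, commutes with $\mathbf f$, and has the same real part as $\mathbf h$. By \eqref{eq_inv}, $\mathbf h$ preserves $\ran(\bP-R)$ and $\mathbf h^*$ preserves $\ran(R-\bP')$. So $Z$ preserves $\ran(\bP-\bP')$. Since $\re\cA_\gamma$ is dense, (A3$'$) holds and (iii) follows. \qed

\section{Confined ensembles}\label{sec_conf}
We treat smooth and sharp masks together. The idea is that the quantized angle variable of the edge shifts the eigenvalues of $T_m$ by one mean spacing, and so almost preserves the span of the leading eigenfunctions.

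Write $\Pi=\Pi_{\rho_n}$ and $T=T_m$. Set $\kappa=\rho$ for a smooth mask and $\kappa=\sqrt\rho$ for a sharp one. Fix a compact interval $I$, with $\lambda$ in its interior, whose points all satisfy the hypotheses made on $\lambda$. It exists by the implicit function theorem or by Remark \ref{rem_sard}. For $\mu\in I$, let $S_\mu=\{m\ge\mu\}$ and $\Gamma_\mu=\partial S_\mu$. We write $X\approx Y$ if $\|X_n-Y_n\|\to0$.

\subsection{Localization}
By \eqref{eq_env} and Schur's test,
\begin{align}\label{eq_schur}
\|[a,\Pi]\|\lesssim\rho^{-1/2}\Lip(a),\qquad\text{and hence}\quad[a,\Pi]\approx0\ \text{ for }a\in C(\hC).
\end{align}
Integrating the squared kernels, and using $\int|m(z+w)-m(z)|^2dA(z)\lesssim|w|$, we get for $f\in C_c^1(\CC)$
\begin{align}\label{eq_hs}
\|[f,\Pi]\|_2\lesssim1,\qquad\|[f,[f,\Pi]]\|_2\lesssim\rho^{-1/2},\qquad\|[m,\Pi]\|_2\lesssim\rho^{1/4}.
\end{align}
The algebraic identity
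\begin{align}\label{eq_id}
[T_a,T_b]=\Pi\big[[a,\Pi],[b,\Pi]\big]\Pi
\end{align}
then gives
\begin{align}\label{eq_TT}
\kappa\|[T,T_f]\|\lesssim1,\qquad\|[T,T_f]\|_2\to0 .
\end{align}
It also shows that \eqref{eq_cp} extends to $a,b\in C^1_c(\CC)$ by approximation.

\begin{lemma}\label{lem_loc}
Let $\mu_n\to\mu\in I$, and let $E_n$ be projections with $1_{(\mu_n,\infty)}(T)\le E_n\le1_{[\mu_n,\infty)}(T)$. Let $\chi\in C(\hC)$. If $\chi$ vanishes on $S_\mu$, then $\chi E\approx0$. If $\chi$ vanishes off the interior of $S_\mu$, then $\chi(\Pi-E)\approx0$.
\end{lemma}
\begin{proof}
We may assume that $\chi$ vanishes near $\Gamma_\mu$. Then all the functions $\chi m^k$ are continuous, and $|m-\mu|\ge2\delta$ on the support of $\chi$, for some $\delta\in(0,\mu/2)$. By \eqref{eq_schur} and induction, $\chi T^k\approx\chi m^k\Pi$ for $k\ge1$. Hence $\chi\eta(T)\approx\chi\eta(m)\Pi$ for every continuous $\eta$ with $\eta(0)=0$. For the first claim, take $\eta=0$ below $\mu-2\delta$ and $\eta=1$ above $\mu-\delta$, and multiply by $E$. For the second, take $\eta=0$ below $\mu+\delta$ and $\eta=1$ above $\mu+2\delta$, and multiply by $\Pi-E$.
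\end{proof}

An \emph{edge sequence} at level $\mu$ is a bounded sequence $F_n\in\ran\Pi$ with $(T-\mu)F_n\to0$. If $\chi\in C(\hC)$ vanishes near $\Gamma_\mu$, then $\chi T\approx\chi m\Pi$ gives $\chi(m-\mu)F_n\to0$. So the mass of $F_n$ outside any neighborhood of $\Gamma_\mu$ tends to zero.

\subsection{Drift along the edge}
The only further input we need is the following property.
\begin{itemize}
\item[(D)] For each $\mu\in I$ there is a continuous, compactly supported, real vector field $c$, tangent to $\Gamma_\mu$ and nowhere zero on it, such that
\[
\kappa[T,T_f]F_n-i(c\cdot\nabla f)F_n\to0
\]
for all $f\in C_c^1(\CC)$ and all edge sequences $F_n$ at level $\mu$.
\end{itemize}
Given such a field, let $2\pi/\omega$ be the period of its flow on $\Gamma_\mu$. Let $\gamma:\TT\to\Gamma_\mu$ be a $C^1$ parametrization for which $s\mapsto\gamma(e^{-i\omega s})$ is an integral curve, and let $u\in C_c^1(\CC)$ extend $\gamma^{-1}$. Then $ic\cdot\nabla u=\omega u$ on $\Gamma_\mu$. Since edge sequences concentrate on $\Gamma_\mu$, (D) and \eqref{eq_schur} give
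\begin{align}\label{eq_ladder}
\big(\kappa[T,T_u]-\omega T_u\big)F_n\to0 .
\end{align}

\begin{prop}\label{prop_drift}
Assume \eqref{eq_env} and {\rm (D)}. Let $P_n$ be as in \eqref{eq_conf}, and let $\gamma$ correspond to $\mu=\lambda$. Then $\cA_\gamma\subset\cA$, and $(\Pi-P)fP$ is a tight HS sequence for all $f\in C^1_c(\CC)$. For real $f\in C_c^1(\CC)$, \eqref{A1}, \eqref{A2} and \eqref{A3} hold.
\end{prop}
\begin{proof}
{\bf Step 1}. Let $\mu_n\to\mu\in I$, and let $u,\omega$ correspond to $\mu$. On $\ran\Pi$, set
\[
\Lambda=\kappa(T-\mu_n),\qquad E^+=1_{[0,\infty)}(\Lambda),\qquad E^-=1_{[\omega/2,\infty)}(\Lambda).
\]
We claim that
\begin{align}\label{eq_shift}
(\Pi-E^-)\,u\,E^+\approx0 .
\end{align}
If $\Lambda_1\le\alpha<\beta\le\Lambda_2$ are bounded self-adjoint operators, then any $Y$ satisfies
\[
Y=-\int_0^\infty e^{s\Lambda_1}(\Lambda_1Y-Y\Lambda_2)e^{-s\Lambda_2}\,ds,\qquad\text{so that}\qquad\|Y\|\le\frac{\|\Lambda_1Y-Y\Lambda_2\|}{\beta-\alpha}.
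\]
Let $M>\omega$. This inequality and \eqref{eq_TT} show that $(\Pi-E^-)T_u1_{(M,\infty)}(\Lambda)$ has norm $\lesssim1/M$. For $Y=(\Pi-E^-)T_u1_{[0,M]}(\Lambda)$, we have
\[
\Lambda Y-Y(\Lambda+\omega)=(\Pi-E^-)\big([\Lambda,T_u]-\omega T_u\big)1_{[0,M]}(\Lambda)\approx0
\]
by \eqref{eq_ladder}. Here $\Lambda\le\omega/2$ on the left of $Y$, and $\Lambda+\omega\ge\omega$ on its right. Hence $Y\approx0$. Letting $M\to\infty$ proves \eqref{eq_shift}.

Now take $\mu_n=\lambda_n$, so that $E^-\le P\le E^+$. By \eqref{eq_shift} and \eqref{eq_schur}, $u\in\cA$. By Lemma \ref{lem_loc} and \eqref{eq_schur}, $\cA$ also contains all $h\in C(\hC)$ that vanish on $\Gamma$. Hence $\cA_\gamma\subset\cA$, and \eqref{A3} follows.

\medskip\noindent{\bf Step 2}. We show that the number of eigenvalues of $T$ in $[\mu,\mu+1/\kappa]$ is bounded uniformly in $\mu\in I$ and in $n$. The argument is a version of Laughlin's flux insertion \cite{La}. Suppose the claim fails. After passing to a subsequence and subdividing intervals, we find $\mu_n\to\mu\in I$ such that $\rank E^+-\rank E^-\to\infty$, in the notation of Step 1.

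Fix a point $a$ in the interior of $S_\mu$. The restriction of $u$ to $\Gamma_\mu$ has winding number $\pm1$. It therefore equals $e^{i\vartheta}\big(\frac{z-a}{|z-a|}\big)^{\pm1}$ for some real $\vartheta\in C(\hC)$. For $L\ge1$, let
\[
w_n=e^{i\vartheta}\,\frac{z-a}{\max(|z-a|,L/\sqrt\rho)},
\]
with the fraction conjugated if the winding number is $-1$. By \eqref{eq_schur}, $\|(1-\Pi)w_n\Pi\|\le C/L+o(1)$. The functions $w_n-u$ are uniformly bounded. For large $n$, they agree near $\Gamma_\mu$ with a fixed continuous function that vanishes on $\Gamma_\mu$. Their parts inside and outside $S_\mu$ are thus dominated by functions $\chi$ as in Lemma \ref{lem_loc}, and $(\Pi-E^-)(w_n-u)E^+\approx0$. In view of \eqref{eq_shift}, we can fix $L$ so that
\[
\|(1-E^-)w_nE^+\|\le\tfrac12\qquad\text{for large }n .
\]

By \eqref{eq_env}, the operator $E^+1_{D(a,L/\sqrt\rho)}E^+$ has trace $\lesssim L^2$. So $\|w_nF\|^2\ge\frac12\|F\|^2$ on a subspace of $\ran E^+$ of codimension $\lesssim L^2$. On this subspace $\|E^-w_nF\|^2\ge\frac14\|F\|^2$, so that $E^-w_n$ is injective. Thus $\rank E^+-\rank E^-\lesssim L^2$, a contradiction.

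\medskip\noindent{\bf Step 3}. Take $\mu_n=\lambda_n$ again, and split
\begin{align}\label{eq_HH}
H(f)=H'+H'',\qquad H'=(1-\Pi)fP=[f,\Pi]P,\qquad H''=(\Pi-P)fP .
\end{align}
Let $e_k$ be an orthonormal basis of $\ran P$ with $\Lambda e_k=\alpha_ke_k$ and $\alpha_k\ge0$. We have $(\Pi-P)[\Lambda,T_f]e_k=(\Lambda-\alpha_k)H''e_k$, and $\Lambda\le0$ on $\ran(\Pi-P)$. Therefore
\[
\alpha_k\|H''e_k\|\le\kappa\|[T,T_f]e_k\| .
\]
Choose $\delta>0$ with $\lambda+2\delta\in I$. By Step 2, each unit interval in $[0,\delta\kappa]$ contains $O(1)$ of the $\alpha_k$. We use the first bound in \eqref{eq_TT} for $\alpha_k\le\delta\kappa$, and the second for $\alpha_k>\delta\kappa$. For $M\ge1$ this gives
\[
\sum_{\alpha_k>M}\|H''e_k\|^2\lesssim\frac1M+\delta^{-2}\|[T,T_f]\|_2^2=\frac1M+o(1).
\]
There are only $O(M)$ other indices. So $H''$ is a tight HS sequence.

By \eqref{eq_hs}, $H'$ is also an HS sequence, which proves \eqref{A1}. Finally,
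\[
[f,H']=[f,[f,\Pi]]P+[f,\Pi][f,P]\equiv0
\]
by \eqref{eq_hs} and Lemma \ref{lem_star}(iii). Since $H''\equiv0$, \eqref{A2} follows from \eqref{eq_A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_conf}]
By \eqref{eq_cp} and \eqref{eq_schur}, property (D) holds with $c=\theta\,(\nabla m)^\perp$. Now apply Proposition \ref{prop_drift} and Theorem \ref{th_main}.
\end{proof}

\subsection{The Weyl-Heisenberg case}
We recall some standard facts \cite[Chapters 1 and 4]{Fo}. The kernel \eqref{eq_wh} decays rapidly away from the diagonal. We have $\Pi_1=V_gV_g^*$, where
\[
V_g\psi(z)=\int_\RR\psi(t)\overline{g(t-z_1)}e^{-2\pi iz_2t}\,dt,\qquad\langle V_g\psi,V_h\varphi\rangle=\langle\psi,\varphi\rangle\langle h,g\rangle .
\]
Let $Z_1\psi=t\psi$ and $Z_2\psi=\frac1{2\pi i}\psi'$, so that $[Z_1,Z_2]=\frac i{2\pi}$. Set $\tilde Z_j=Z_j-\langle Z_jg,g\rangle$ and $g_j=\tilde Z_jg$. Then $g_j\perp g$, and for Schwartz functions $\psi$,
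\begin{align}\label{eq_zV}
z_jV_g\psi=V_g(\tilde Z_j\psi)-V_{g_j}\psi .
\end{align}
The first term lies in $\ran\Pi_1$ and the second is orthogonal to it. Put $\beta_{jk}=\langle g_j,g_k\rangle$. The commutation relation, and \eqref{eq_zV} with $\psi=g$, give
\begin{align}\label{eq_beta}
\beta_{12}-\beta_{21}=-\frac i{2\pi},\qquad\sum_{j,k}\beta_{jk}\xi_j\xi_k=\frac12\int(\xi\cdot w)^2|K_g(w,0)|^2\,dA(w),\quad\xi\in\RR^2 .
\end{align}

The operators $B_j=\sqrt\rho\,[z_j,\Pi]$ are uniformly bounded. By \eqref{eq_zV} and scaling, $\Pi B_j\Pi=0$ and $(B_j\Pi)^*B_k\Pi=\beta_{jk}\Pi$. Schur's test shows that $[a,B_j]\approx0$ for $a\in C(\hC)$, and that
\begin{align}\label{eq_taylor}
\sqrt\rho\,[f,\Pi]\approx\sum_j(\partial_jf)B_j,\qquad f\in C_c^1(\CC).
\end{align}
Consequently, for $a,b\in C^1_c(\CC)$,
\begin{align}\label{eq_prod}
\rho\,(T_{ab}-T_aT_b)=\rho\,\Pi a(1-\Pi)b\,\Pi\approx\sum_{j,k}\beta_{jk}T_{\partial_ja\,\partial_kb}.
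\end{align}
Antisymmetrizing gives \eqref{eq_cp} with $\theta=\frac1{2\pi}$. This settles (D) for smooth masks. For sharp masks we compare with half-planes, which also serve as the local model in \cite{Ol}.

\begin{lemma}\label{lem_sharp}
In case {\rm (b)} of Theorem \ref{th_wh}, property {\rm (D)} holds with $c=-\frac1{2\pi}\,p_\nu(s_\nu(\mu))\,\nu^\perp$ on $\Gamma$.
\end{lemma}
\begin{proof}
Extend $c$ continuously, with compact support. For bounded $a$, set
\[
C_j(a)=\Pi\big[[a,\Pi],B_j\big]\Pi=-\Pi(aB_j+B_ja)\Pi .
\]
By \eqref{eq_id} and \eqref{eq_taylor}, $\kappa[T,T_f]\approx\sum_j(\partial_jf)C_j(m)$. So we must show that $(C_j(m)-ic_j)F_n\to0$ for edge sequences at level $\mu$.

\medskip\noindent{\bf Step 1}. Let $\Sigma=\{z:\nu\cdot z<b\}$ be a half-plane, and suppose first that $\rho=1$. With $Z_\nu=\nu_1Z_1+\nu_2Z_2$, we have
\[
T_{1_\Sigma}=V_g\,G_\nu(Z_\nu-b)\,V_g^* .
\]
For $\nu=(1,0)$ this is Plancherel's theorem in the variable $z_2$. The general case follows because applying $\mathcal F_\alpha$ to both $g$ and $\psi$ rotates $|V_g\psi|$, while $\mathcal F_\alpha^*Z_1\mathcal F_\alpha=Z_\nu$.

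On the image of the Schwartz class under $V_g$, we have $C_j(1_\Sigma)=[T_{1_\Sigma},T_{z_j}]$, and $T_{z_j}=V_g\tilde Z_jV_g^*$ by \eqref{eq_zV}. Since $[Z_\nu,Z_j]=\frac i{2\pi}\nu_j^\perp$ and $G_\nu'=-p_\nu$,
\[
C_j(1_\Sigma)=-\tfrac i{2\pi}\,\nu^\perp_j\;V_g\,p_\nu(Z_\nu-b)\,V_g^* .
\]
As $\mu$ is regular, uniformly in $\nu$ and $s$ we have
\[
|p_\nu(s)-p_\nu(s_\nu(\mu))|\lesssim\min(1,|s-s_\nu(\mu)|)\lesssim|G_\nu(s)-\mu| .
\]
If $\Sigma$ is the tangent half-plane of $S$ at $y\in\Gamma$, the spectral theorem thus yields
\begin{align}\label{eq_half}
\|(C_j(1_\Sigma)-ic_j(y))F\|\lesssim\|(T_{1_\Sigma}-\mu)F\|
\end{align}
for $F\in\ran\Pi$. Both operators vanish on $(\ran\Pi)^\perp$ and $\mu>0$, so \eqref{eq_half} holds for all $F\in L^2(\CC)$. By scaling, it holds for all $\rho$ with the same constant.

\medskip\noindent{\bf Step 2}. Fix $L\ge1$. For $a$ with $\dist(a,\Gamma)\le1/L$, let $y$ be a nearest point of $\Gamma$, and let $\Sigma$ be the tangent half-plane at $y$. For each fixed $R$, the symmetric difference of $S$ and $\Sigma$ meets $D(a,R/\sqrt\rho)$ in a set of area $o(1/\rho)$, uniformly in $a$. Indeed, if $|a-y|\ge R/\sqrt\rho$ the intersection is empty. Otherwise it lies in $D(y,2R/\sqrt\rho)$, and we use that $\Gamma$ is $C^1$.

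Let $D_a=D(a,L/\sqrt\rho)$. By the rapid decay of the kernels of $\Pi$ and $B_j\Pi$, the Hilbert-Schmidt norms of $(m-1_\Sigma)\Pi1_{D_a}$ and $(m-1_\Sigma)B_j\Pi1_{D_a}$ tend to zero uniformly in $a$. Hence \eqref{eq_half} gives, for $F$ supported in $D_a$,
\begin{align}\label{eq_local}
\|(C_j(m)-ic_j)F\|\lesssim\|(T-\mu)F\|+(\varepsilon_L+o(1))\|F\| .
\end{align}
Here $\varepsilon_L$ is the modulus of continuity of $c$ at $2/L$, and the implied constant does not depend on $L$.

\medskip\noindent{\bf Step 3}. Take a real $\chi\in C_c^\infty(\DD)$ with $\int\chi^2dA=1$, and let $\chi_a(z)=\frac{\sqrt\rho}L\chi\big(\frac{\sqrt\rho}L(z-a)\big)$. Then
\[
\int\chi_a(z)^2\,dA(a)=1,\qquad\int|\chi_a(z)-\chi_a(w)|^2\,dA(a)\lesssim\frac{\rho|z-w|^2}{L^2}.
\]
The kernels of $T$ and $C_j(m)$ obey the bound \eqref{eq_env}. If $X$ is either operator, Minkowski's inequality and Schur's test give $\int\|[\chi_a,X]F\|^2dA(a)\lesssim L^{-2}\|F\|^2$.

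We apply \eqref{eq_local} to $\chi_aF_n$, square, and integrate over those $a$ with $\dist(a,\Gamma)\le1/L$. The integral of $\|\chi_aF_n\|^2$ over the other $a$ tends to zero, because $F_n$ concentrates on $\Gamma$. Commuting $\chi_a$ to the left, we arrive at
\[
\limsup_n\|(C_j(m)-ic_j)F_n\|^2\lesssim\limsup_n\|(T-\mu)F_n\|^2+\varepsilon_L^2+L^{-2}=\varepsilon_L^2+L^{-2}.
\]
Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_wh}]
In both cases (D) holds, with $|c|=v/2\pi$ on $\Gamma$ when $\mu=\lambda$. Proposition \ref{prop_drift} and Theorem \ref{th_main} give \eqref{eq_clt}. For real $f$, the sum in \eqref{eq_sigma} depends on neither the starting point nor the orientation of $\gamma$. We may therefore use the parametrization of Proposition \ref{prop_drift}.

We first check that $\rho^{-1}K_n(z,z)\to1_S$ in $L^1_{\rm loc}$. We have $0\le K_n(z,z)\le\Pi(z,z)=\rho$. Also $\rank P\lesssim\rho$, since $T$ has trace norm $\lesssim\rho$. If $\chi\in C_c^1(\CC)$ is supported off $S$, Lemma \ref{lem_loc} gives $\|\chi P\|_2^2=o(\rho)$. If $\chi$ is supported in the interior of $S$, the same lemma and \eqref{eq_hs} give
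\[
\|(\Pi-P)\chi^2\|_2\le\|(\Pi-P)\chi\|\,\|\Pi\chi\|_2+\|[\Pi,\chi]\chi\|_2=o(\sqrt\rho).
\]
The claim follows because $\Gamma$ has zero area.

Let $f\in C_c^1(\CC)$ be complex, and recall \eqref{eq_HH}. The ranges of $H'$ and $H''$ are orthogonal. We compute $\|H'\|_2^2=\tr(P\bar f(1-\Pi)fP)$ from \eqref{eq_prod}, the bound $\rank P\lesssim\rho$, and the limit just found. Since $H'\approx0$ and $H''$ is tight, $\Lim\|H''\|_2^2=\|\bH(f)\|_2^2$. By Proposition \ref{prop_edge}, there is an integer $q_0\ge0$ such that
\begin{align}\label{eq_final}
\Lim\|H_n(f)\|_2^2=\int_S\sum_{j,k}\beta_{jk}\,\overline{\partial_jf}\,\partial_kf\,dA+q_0\sum_{k\ge1}k\,\big|\widehat{f\circ\gamma}(-k)\big|^2 .
\end{align}
Take $f=z$ near $S$, and subtract the same formula for $\bar f$. By \eqref{eq_sym} and \eqref{eq_beta},
\[
0=\frac{|S|}\pi-q_0\sum_{k\in\mathbb Z}k\,|\hat\gamma(k)|^2 .
\]
The last sum equals $\pm|S|/\pi$, by Green's formula. Hence $q_0=1$. For real $f$, \eqref{eq_final} and \eqref{eq_beta} now give \eqref{eq_sigma}, for every ultrafilter.
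\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_wh}]
We use Oldfield's two-term eigenvalue asymptotics \cite[Sections 2.3 and 2.4]{Ol}. In our normalization they state that, if $\Gamma$ is $C^2$ and $\mu$ is regular, the number of eigenvalues of $\Pi_\rho1_S\Pi_\rho$ in $[\mu,\infty)$ is
\[
\rho|S|+\sqrt\rho\int_\Gamma s_{\nu(z)}(\mu)\,|dz|+o(\sqrt\rho).
\]
The integral is strictly decreasing for $\mu$ near $\lambda$, and it vanishes at $\lambda$. Hence the eigenvalue of index $\lceil\rho|S|\rceil$ tends to $\lambda$. Taking this eigenvalue as $\lambda_n$ in \eqref{eq_conf}, we can apply Theorem \ref{th_wh}(b).
\end{proof}

\end{document}
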